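\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Dem}{\noindent{\sc Proof:\ \ }}
\newcommand{\cqd}{{\hfill $\rule{2mm}{2mm}$}\vspace{0.4cm}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\title{Wilf's Inequality Fails for Irreducible Curve Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center} 2020 Mathematics Subject Classification: 14H20 (primary), 13H10, 13N05, 20M14 (secondary)\end{center}

\begin{center} keywords: branches, value semigroup, conductor, Wilf's inequality, K\"ahler differentials.\end{center}

\begin{abstract}
We show that Wilf's inequality for numerical semigroups does not extend to irreducible curve singularities. For every large $n$ we construct complex branches of embedding dimension $n$ whose conductor exceeds, by an arbitrarily large amount, $n$ times the number of values below the conductor. The branches come from projective varieties with few K\"ahler differentials.
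\end{abstract}

\section{Introduction}

One of the oldest facts about curve singularities is the symmetry of the value semigroup of a plane branch. Let $\OO\subseteq\CC\{t\}$ be the local ring of a \textit{branch}, that is, of an irreducible germ of complex analytic curve. The orders of the nonzero elements of $\OO$ form its \textit{value semigroup} $\Gamma$. We write $c$ for the conductor of $\Gamma$ and $\ell$ for the number of elements of $\Gamma$ smaller than $c$. For a plane branch, symmetry means that $c=2\ell$ (see \cite{Gor}). For a branch of embedding dimension $n$, the natural candidate to replace this equality is
\begin{equation}\label{wilf}
c\leq n\,\ell .
\end{equation}
When the branch is monomial, $n$ is the number of generators of $\Gamma$ and (\ref{wilf}) is Wilf's conjecture. Does the inequality depend on the monomial structure, or is it a property of all branches?

The literature on the monomial case is surveyed in \cite{Del}. We recall the contributions closest to our question.

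In 1971, Matsuoka in \cite{Mat} showed that $c-\ell$ is at most $\ell$ times the Cohen--Macaulay type of $\OO$. This gives (\ref{wilf}) when the type is less than $n$, but the type is not bounded in terms of $n$. In 1978, Wilf in \cite{Wilf} asked whether (\ref{wilf}) holds for every numerical semigroup. Fr\"oberg, Gottlieb and H\"aggkvist (in 1987, see \cite{FGH}) proved it for semigroups with three generators. Zhai (in 2011, see \cite{Zhai}) obtained an asymptotic version for a fixed number of generators.

In 2015, Moscariello and Sammartano wrote Wilf's inequality in terms of lengths and raised the question of its validity for one-dimensional Cohen--Macaulay local rings with finite normalization (see \cite[Question 9]{MS}). For a branch, their inequality is (\ref{wilf}). Eliahou (in 2018, see \cite{Eli}) proved the conjecture for semigroups whose conductor is at most three times the multiplicity. In 2025, D'Anna and Moscariello returned to the ring version in \cite{DM}, where they bounded the multiplicity in terms of $n$ and $\ell$ and treated almost Gorenstein rings. Recent progress on semigroups can be found in \cite{Almost}. We know of no earlier result that decides (\ref{wilf}) for branches, the class of curves in which it remains a statement about a numerical semigroup.

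Here we settle this case. Our main result (Theorem \ref{main}) is the following:

\begin{quote}
{\it There is an integer $n_0$ such that, for every $n\geq n_0$, the difference $c-n\ell$ takes arbitrarily large positive values on branches of embedding dimension $n$.}
\end{quote}

We do not compute $n_0$, and the theorem does not decide Wilf's conjecture for numerical semigroups.

We start from the fact that a general branch of multiplicity $\binom{n+a-1}{a}$ gives equality in (\ref{wilf}). We then force a branch of nearly this multiplicity to have high contact with an irreducible cone. The resulting change in $c-n\ell$ is bounded below by an expression that compares the growth of the Hilbert function of the cone with the size of its module of differentials. Thus we need irreducible cones with few differentials, in degrees that are large compared with the embedding dimension. Their local model is a union of lines that Gao used in \cite{Gao} to disprove Berger's conjecture. We obtain many copies of it by pulling back a configuration of elliptic curves under isogenies, a device used by Hirzebruch in \cite{Hir} for Chern numbers of surfaces.

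Section 2 introduces the invariants. In Section 3 we associate branches to a graded domain and estimate $c-n\ell$ (Proposition \ref{branch}). In Section 4 we construct irreducible surfaces with few differentials in a fixed projective space (Proposition \ref{surfaces}). The main theorem is proved in Section 5, using tensor powers of their coordinate rings. In Section 6 we describe the equality case mentioned above and a weaker inequality that holds for all branches.

\section{Values and differentials}

Let $\mathcal{M}$ be the maximal ideal of $\CC\{X\}=\CC\{X_1,\ldots,X_n\}$. A nonconstant holomorphic germ $\varphi:(\CC,0)\to(\CC^n,0)$ induces a homomorphism $\varphi^*:\CC\{X\}\to\CC\{t\}$, whose image we denote by $\OO$. We say that $\varphi$ is primitive if $\delta=\dim\CC\{t\}/\OO$ is finite. In this case $\OO$ is the local ring of a branch, its conductor ideal is $t^c\CC\{t\}$, and
$$\ell=\dim \OO/t^c\CC\{t\}=c-\delta .$$
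The multiplicity of the branch is the least order of a component of $\varphi$.

To contradict (\ref{wilf}) we do not need to know the whole value semigroup.

\begin{lemma}\label{ideal}
Let $e$ be the least order of a component of $\varphi$, let $\mathfrak a\subset\CC\{X\}$ be an ideal of finite colength, and let $c'\in\mathbb{N}$. Suppose that $\varphi^*(\mathfrak a)$ is contained in $t^{c'}\CC\{t\}$ and maps onto $t^{c'}\CC\{t\}/t^{c'+e}\CC\{t\}$. Then $\varphi^*(\mathfrak a)=t^{c'}\CC\{t\}$, the germ $\varphi$ is primitive, and
$$c-n\ell\geq c'-n\dim\CC\{X\}/\mathfrak a .$$
\end{lemma}
\Dem If $x$ is a component of order $e$, then $t^{c'}\CC\{t\}$ is a finite $\CC\{x\}$-module. Nakayama's lemma gives the first assertion, and the second follows. Put $\ell'=\dim\OO/t^{c'}\CC\{t\}$. Then $\delta=c'-\ell'$ and $\ell\leq\ell'\leq\dim\CC\{X\}/\mathfrak a$. Hence
$$c-n\ell=\delta-(n-1)\ell\geq\delta-(n-1)\ell'=c'-n\ell',$$
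which gives the inequality.
\cqd

By a \textit{graded domain} we mean a domain $A=\bigoplus_{a\geq0}A_a\neq\CC$ with $A_0=\CC$, generated by finitely many elements of degree one. We grade its module $\Omega_A$ of K\"ahler differentials so that $d$ preserves degrees, and we put
$$h(a)=\dim A_a,\qquad \omega(a)=\dim(\Omega_A)_a,\qquad H_A(\xi)=\sum_{a\geq0}h(a)\xi^a .$$
The function $h$ is nondecreasing and satisfies $h(i+j)\leq h(i)h(j)$. If $A$ has $\nu$ generators, then $\omega(a)\leq\nu h(a-1)$.

\begin{definition}\label{inv}
For a graded domain $A$, integers $a\geq 0$ and $n\geq1$, and a real number $0<\xi<1$, we set
\begin{align*}
D(a)&=(a+1)h(a+1)-a\,h(a)-\omega(a),\\
\Theta_n(a)&=a\big(h(a+1)-h(a)\big)-n\big(h(a)-h(a-1)\big)-\omega(a),\\
\Psi_A(\xi)&=\frac{1}{H_A(\xi)}\sum_{a\geq0}D(a)\xi^a .
\end{align*}
\end{definition}

\begin{lemma}\label{series}
If $A$ and $A'$ are graded domains, then so is $A\otimes_{\CC}A'$, and $\Psi_{A\otimes A'}=\Psi_A+\Psi_{A'}$. Moreover,
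\begin{equation}\label{theta}
\sum_{a\geq0}\Theta_n(a)\xi^a\geq\left(\Psi_A(\xi)-\frac1\xi-n(1-\xi)\right)H_A(\xi).
\end{equation}
\end{lemma}
\Dem The tensor product is a domain because $\CC$ is algebraically closed. We have
$$\Psi_A(\xi)=(1-\xi)\frac{H_A'(\xi)}{H_A(\xi)}-\frac{\sum_a\omega(a)\xi^a}{H_A(\xi)} .$$
Both terms are additive, since $H_{A\otimes A'}=H_AH_{A'}$ and $\Omega_{A\otimes A'}=(\Omega_A\otimes A')\oplus(A\otimes\Omega_{A'})$. The inequality follows by summing the identity $\Theta_n(a)=D(a)-h(a+1)-n(h(a)-h(a-1))$ against $\xi^a$.
\cqd

\section{Branches along a cone}

In this section we show that $\Theta_n(a)$ is a lower bound for $c-n\ell$ on a suitable branch. We begin with two lemmas that produce consecutive values.

\begin{lemma}\label{arc}
Let $V_1,\ldots,V_k$ be finite dimensional spaces of holomorphic functions on a connected open set $U\subseteq\CC^n$. There is a holomorphic germ $\sigma:(\CC,0)\to U$ such that, for each $i$, the orders of the series $f\circ\sigma$ with $0\neq f\in V_i$ are exactly $0,1,\ldots,\dim V_i-1$.
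\end{lemma}
\Dem Assume $0\in U$, and choose $m\geq 2$ greater than the order at $0$ of every nonzero element of the $V_i$. Give the $j$-th variable the weight $w_j=m^{n+1}+m^j$. The monomials of degree less than $m$ have distinct weights, and these are smaller than the weights of all other monomials. So each $V_i$ restricts injectively to the arc $(t^{w_1},\ldots,t^{w_n})$. The Wronskians of the restricted spaces are then not identically zero, and we center the arc at a point where none of them vanishes.
\cqd

The next lemma is a case of the theorem of Atkinson and Sharma on Hermite--Birkhoff interpolation (see \cite{AS}). We include the short proof.

\begin{lemma}\label{interp}
Let $0\leq s_1<\cdots<s_k$ and $m_1,\ldots,m_k\geq1$ be integers such that $s_i\leq s_1+m_1+\cdots+m_{i-1}$ for all $i$. Put $e=m_1+\cdots+m_k$ and $\tau=t\exp(t)$. Then the series $t^l\tau^{s_i}$, with $1\leq i\leq k$ and $0\leq l<m_i$, give a basis of $t^{s_1}\CC\{t\}/t^{s_1+e}\CC\{t\}$.
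\end{lemma}
\Dem Dividing by $\tau^{s_1}$, we may suppose $s_1=0$. The space $\CC\{t\}/\langle t^e\rangle$ is dual to the space of polynomials $f(x)$ of degree less than $e$, under the pairing $(g,f)\mapsto (g(d/dx)f)(0)$. The series $t^l\tau^s$ corresponds to $f\mapsto f^{(s+l)}(s)$. These functionals are real. So, if the lemma fails, there is a real polynomial $f\neq0$ of degree less than $e$ with $f^{(s_i+l)}(s_i)=0$ for all $i$ and all $l<m_i$.

Put $M_i=m_1+\cdots+m_i$, and let $j$ be the last index with $s_j\leq\deg f$. We claim that, for $i\leq j$, the nonzero polynomial $f^{(s_i)}$ has at least $M_i-s_i$ zeros in $[0,s_i]$, counted with multiplicity. This is clear for $i=1$. If it holds for $i-1$, then Rolle's theorem gives at least $M_{i-1}-s_i$ zeros of $f^{(s_i)}$ in $[0,s_{i-1}]$, and there are $m_i$ more at $s_i$.

The claim yields $\deg f\geq M_j$. If $j=k$, this contradicts $\deg f<e$. If $j<k$, it gives $\deg f\geq s_{j+1}$, against the choice of $j$.
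\cqd

Let $A$ be a graded domain with $n_1$ generators, and fix $n\geq5n_1^2$ and $a\geq2$. Write $A=P/J$, where $P=\CC[X_1,\ldots,X_n]$ and the last $m=n-n_1$ variables belong to $J$. Notice that $m\geq4n_1^2$ and $n\leq2m$.

Near a smooth point of the cone $V(J)\setminus\{0\}$, choose a chart $\Phi:U\times U'\to\CC^n\setminus\{0\}$, defined on a product of polydiscs with coordinates $(u,w)$, in which the cone is given by $w=0$. For $F\in P$ we expand
$$F\circ\Phi=\sum_{j\geq0}F_j(u,w),$$
where $F_j$ is a form of degree $j$ in $w$ with coefficients holomorphic on $U$. We denote by $J_i^{(j)}$ the space of forms $F\in P_i$ with $F_0=\cdots=F_{j-1}=0$, and we put
$$V_{i,j}=\{F_j;\ F\in J_i^{(j)}\}\simeq J_i^{(j)}/J_i^{(j+1)},\qquad \rho_j=\dim V_{a,j},\qquad q=\rho_1 .$$

Since the cone is irreducible, $J_i^{(1)}=J_i$ and $\dim V_{i,0}=h(i)$. For the same reason, $J_i^{(2)}$ consists of the elements of $J_i$ whose partial derivatives belong to $J$. A nonzero form of degree $i$ has multiplicity at most $i$ at any point, so $J_i^{(i+1)}=0$. In particular, $\dim J_a=\rho_1+\cdots+\rho_a$.

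\begin{lemma}\label{rho}
With the above notation we have:
\begin{enumerate}
\item[i)] $q=n\,h(a-1)-\omega(a)$;
\item[ii)] $q\geq h(a+1)$ and $q\geq\dim J_1$;
\item[iii)] $\rho_j\geq q$ for $1\leq j\leq a$.
\end{enumerate}
\end{lemma}
\Dem The gradient map $J_a\to A_{a-1}^n$ has kernel $J_a^{(2)}$ and cokernel $(\Omega_A)_a$. This proves i).

Consider the forms $\sum_\mu X^\mu G_\mu$, where $X^\mu$ runs over the monomials of degree $j$ in the last $m$ variables and each $G_\mu$ is a form of degree $a-j$ in the first $n_1$ variables. They belong to $J_a^{(j)}$. If such a form belongs to $J_a^{(j+1)}$, then applying $\partial^\mu$ shows that $G_\mu\in J$ for all $\mu$. Therefore
\begin{equation}\label{lower}
\rho_j\geq\binom{m+j-1}{j}h(a-j).
\end{equation}
For $j=1$ we get $q\geq n_1^2h(a-1)\geq h(a+1)$. If $x\notin J$ is a linear form, multiplication by $x^{a-1}$ embeds $J_1$ in $J_a/J_a^{(2)}$. This proves ii).

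Now let $2\leq j\leq a$. By i),
$$q\leq 2m\,h(j-1)h(a-j)\leq2m\binom{n_1+j-2}{j-1}h(a-j).$$
Using (\ref{lower}) and $m\geq4n_1$, we obtain
$$\frac{\rho_j}{q}\geq\frac1{2j}\prod_{i=1}^{j-1}\frac{m+i}{n_1+i-1}\geq\frac1{2j}\prod_{i=1}^{j-1}\frac{i+3}{i}=\frac{(j+1)(j+2)}{12}\geq1 .$$
\cqd

\begin{proposition}\label{branch}
Let $A$ be a graded domain with $n_1$ generators. For all $n\geq5n_1^2$ and $a\geq2$ there is a branch of embedding dimension $n$ such that $c-n\ell\geq\Theta_n(a)$.
\end{proposition}
\Dem We will apply Lemma \ref{ideal} with
$$\mathfrak a=\langle J_a\rangle+\mathcal{M}^{a+1},\qquad e=\dim J_a+h(a+1),\qquad c'=ae+q .$$
By Lemma \ref{rho} iii) we have $e>aq\geq 2q$.

Let $\sigma(t)=(u(t),w(t))$ be given by Lemma \ref{arc} for the spaces $V_{i,j}$ with $j\leq i\leq a+1$. For nonzero parameters $\lambda,\varepsilon$ and $\tau=t\exp(t)$, consider
$$\varphi(t)=\tau^e\,\Phi\big(u(\varepsilon t),\ \lambda\tau^q w(\varepsilon t)\big).$$
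As $\Phi$ does not vanish, the least order of a component of $\varphi$ is $e$. For $F\in P_i$ we have
\begin{equation}\label{expansion}
\varphi^*(F)=\sum_{j\geq0}\lambda^j\tau^{ie+jq}F_j(\sigma(\varepsilon t)).
\end{equation}
In particular, $\varphi^*(\mathfrak a)\subseteq t^{c'}\CC\{t\}$.

Consider the pairs $(i,j)=(a,1),\ldots,(a,a),(a+1,0)$, in this order. The corresponding exponents $ie+jq$ are
$$ae+q<ae+2q<\cdots<ae+aq<(a+1)e,$$
and the dimensions of the spaces $V_{i,j}$ are $\rho_1,\ldots,\rho_a,h(a+1)$, whose sum is $e$. These numbers satisfy the hypothesis of Lemma \ref{interp}. In fact, Lemma \ref{rho} gives $(j-1)q\leq\rho_1+\cdots+\rho_{j-1}$ for $j\leq a$, and $e-q\leq\dim J_a=\rho_1+\cdots+\rho_a$.

For each of these pairs and each $0\leq l<\dim V_{i,j}$, choose $F\in J_i^{(j)}\subset\mathfrak a$ such that $F_j\circ\sigma$ has leading term $t^l$. By (\ref{expansion}), the series $\lambda^{-j}\varepsilon^{-l}\varphi^*(F)$ tends coefficientwise to $t^l\tau^{ie+jq}$ when first $\lambda\to0$ and then $\varepsilon\to0$. By Lemma \ref{interp}, the $e$ limits give a basis of $t^{c'}\CC\{t\}/t^{c'+e}\CC\{t\}$. Being a basis is an open condition. So we can fix a small $\varepsilon\neq0$, and then a small $\lambda\neq0$, for which Lemma \ref{ideal} applies.

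We have $\dim\CC\{X\}/\mathfrak a=\binom{n+a-1}{n}+h(a)$ and $n\binom{n+a-1}{n}=a\dim P_a$. Since $e=\dim P_a-h(a)+h(a+1)$, it follows that
$$c-n\ell\geq ae+q-a\dim P_a-n\,h(a)=a\big(h(a+1)-h(a)\big)+q-n\,h(a).$$
By Lemma \ref{rho} i), the last expression is $\Theta_n(a)$.

It remains to find the embedding dimension. By Lemma \ref{rho} ii), the spaces $V_{1,0}$ and $V_{1,1}$ have dimension at most $q$. Then (\ref{expansion}) shows that $\varphi^*(F)$ has order less than $e+2q<2e$ for every nonzero linear form $F$. So $\ker\varphi^*\subseteq\mathcal{M}^2$, and the embedding dimension is $n$.
\cqd

\section{Group actions and isogenies}

For the cone over a projective curve $C$ of degree $d$, Riemann--Roch gives $D(a)=d-\chi(\Omega_C)$ for large $a$. This leads us to look for curves for which $-\chi(\Omega_C)$ is much larger than the degree. We first describe their singular points.

Let $G$ be the additive group of $4\times4$ matrices over $\mathbb{F}_2$, and let $\Sigma\subset G$ be the set of matrices of rank at most one. We put
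$$r=\sharp G=65536,\qquad N=\sharp\Sigma=226,\qquad \chi_s(g)=(-1)^{{\rm tr}(sg)}\ \ \mbox{for}\ s,g\in G .$$
The characters $\chi_s$ with $s\in\Sigma$ separate the elements of $G$, and $\chi_0=1$. So the vectors $(\chi_s(g))_{s\in\Sigma}$, for $g\in G$, span $r$ distinct lines of $\CC^N$. The coordinate ring $B$ of their union is the subalgebra of $\overline B=\prod_{g\in G}\CC[t]$ generated by the elements $y_s=\chi_st$, $s\in\Sigma$.

The following identity is due to Gao, who states it for matrices of a larger size (see \cite[Lemma 3.1 and (2.5)]{Gao}). The reduction to projectors of $\mathbb{F}_2^3$ follows Lopatkin \cite[Sections 4.4 and 5.1]{Lop}.

\begin{lemma}\label{gao}
For all $s_1,s_2,s_3\in\Sigma$ we have $y_{s_1}y_{s_2}dy_{s_3}=y_{s_1}y_{s_3}dy_{s_2}$ in $\Omega_B$. Consequently,
$$\theta:=\dim{\rm coker}(\Omega_B\to\Omega_{\overline B})-\dim\ker(\Omega_B\to\Omega_{\overline B})>0 .$$
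\end{lemma}
\Dem Write each $s_i$ as a column times a row. Let $L$ be the $4\times3$ matrix of these columns and $R$ the $3\times4$ matrix of these rows. Given a column $p$ and a row $f$ of length three with $fp=1$, put
$$\phi(f,p)=\big(\chi_{L(1+pf)R}\,t^2\big)\,dy_{LpfR}\in\Omega_B .$$
The coefficient belongs to $B$ because $1+pf$ has rank two. For every basis $p_1,p_2,p_3$ of $\mathbb{F}_2^3$, with dual basis $f_1,f_2,f_3$, the Leibniz rule gives $\sum_i\phi(f_i,p_i)=d(\chi_{LR}\,t^3)$. Comparing with the basis $p_1,p_1+p_2,p_3$, we get
\begin{equation}\label{exchange}
\phi(f_1+f_2,p_1)-\phi(f_1,p_1)=\phi(f_2,p_2)-\phi(f_2,p_1+p_2)
\end{equation}
whenever $f_1p_1=f_2p_2=1$ and $f_1p_2=f_2p_1=0$.

Fix nonzero $p_1,f_2$ with $f_2p_1=0$, and denote the left side of (\ref{exchange}) by $\psi(f_1)$. There are four rows $f_1$ with $f_1p_1=1$. Given one of them, take another one $f_1'\notin\{f_1,f_1+f_2\}$. The rows $f_1,f_1',f_2$ are independent, so the same $p_2$ can be used in (\ref{exchange}) for $f_1$ and for $f_1'$. Hence $\psi(f_1)=\psi(f_1')$, and likewise $\psi(f_1+f_2)=\psi(f_1')$. But $\psi(f_1+f_2)=-\psi(f_1)$, so $\psi=0$.

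Thus $\phi(f,p)$ does not depend on $f$, and by (\ref{exchange}) it does not depend on $p$. Evaluating $\phi$ on the standard basis gives the identity.

It follows that, for a product of $j\geq3$ generators, all terms in the Leibniz rule are equal. So $(\Omega_B)_j=dB_j$ has dimension at most $r$. As $\dim(\Omega_{\overline B})_j=r$ for all $j\geq1$, we conclude that
$$\theta=\sum_{j\geq1}\big(r-\dim(\Omega_B)_j\big)\geq(r-N)+(r-N^2)>0 .$$
\cqd

Fix an elliptic curve $E$, and let $G$ act on $Y=E^{\Sigma}$ by $(g\cdot z)_s=\chi_s(g)z_s$. Let $\Delta\subset Y$ be the diagonal and put $C_0=\bigcup_{g\in G}g\Delta$.

Let $K$ be a positive multiple of $N!$. The integers $1+iK$, $1\leq i\leq N$, are pairwise coprime. We index them as $b_s$, $s\in\Sigma$, and we denote their product by $b$. The isogeny
$$\beta:Y\to Y,\qquad (z_s)_s\mapsto(b_sz_s)_s,$$
is \'etale of degree $b^2$ and commutes with $G$. We put $C=\beta^{-1}(C_0)$.

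\begin{lemma}\label{curve}
The components of $C$ are the $r$ images under $G$ of the elliptic curve $\Delta'=\{((b/b_s)z)_s;\ z\in E\}$. Moreover, $\chi(\OO_C)\leq0$ and $\chi(\Omega_C)=-4\theta b^2$.
\end{lemma}
\Dem The integers $b/b_s$ have no common factor, so $z\mapsto((b/b_s)z)_s$ is an embedding of $E$. The map $\beta:\Delta'\to\Delta$ is multiplication by $b$, which has degree $b^2=\deg\beta$. Hence $\beta^{-1}(\Delta)=\Delta'$.

Suppose that $g\cdot(z,\ldots,z)=g'\cdot(z',\ldots,z')$ with $g\neq g'$. The coordinate $s=0$ gives $z=z'$, and a coordinate with $\chi_s(g)\neq\chi_s(g')$ gives $2z=0$. So the singular points of $C_0$ are the four $2$-torsion points of $\Delta$, and all $r$ components pass through each of them. In the local coordinates given by the universal covering $\CC^N\to Y$, each of these singularities is the union of lines ${\rm Spec}\,B$.

Therefore $C$ has $4b^2$ singular points of this type, and its normalization $\overline C$ is a disjoint union of $r$ elliptic curves. Since $\chi(\OO_{\overline C})=\chi(\Omega_{\overline C})=0$, the result follows from the definition of $\theta$.
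\cqd

Proposition \ref{branch} requires an irreducible variety. We obtain one by letting monodromy permute the components of $C$. Fix a connected smooth projective curve $Z$ with a free action of $G\simeq(\mathbb{Z}/2)^{16}$, for instance a connected \'etale $G$-cover of a curve of genus $8$. The diagonal action on $Y\times Z$ is free, so
$$\pi:Y\times Z\longrightarrow S:=(Y\times Z)/G$$
is an \'etale map of degree $r$ onto a smooth projective variety. By Lemma \ref{curve},
$$W:=\pi(C\times Z)=\pi(\Delta'\times Z)$$
is an irreducible surface, and $\pi^{-1}(W)=C\times Z$.

Add the divisors $\{z_s=0\}$ to the pull-back of a $G$-orbit of $Z$. The sum is ample and $G$-invariant, so it descends to an ample divisor on $S$. A multiple of it gives an embedding $S\subset\mathbb{P}:=\mathbb{P}^{\nu-1}$ such that
$$\mathcal{L}:=\pi^*\OO_S(1)=\mathcal{H}\boxtimes\mathcal{K}.$$
Here $\mathcal{H}$ is the exterior product of $N$ copies of $\OO_E(\kappa[0])$ for some $\kappa>0$, and $\mathcal{K}$ has degree $d_Z>0$. The variety $S$ and its embedding do not depend on $K$. The degree of $\mathcal{H}$ on $C$ is
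\begin{equation}\label{degree}
d=r\kappa\sum_{s\in\Sigma}(b/b_s)^2\leq r\kappa N\,\frac{b^2}{K^2}.
\end{equation}

We need a vanishing statement that is uniform in $K$. Let $p:Y\times Z\to Y$ be the projection followed by $\beta$. It is a smooth morphism.

\begin{lemma}\label{vanishing}
Let $\mathcal{F}$ be a coherent sheaf on $Y$ and $\mathcal{E}$ a vector bundle on $Y\times Z$. There is a positive integer $\alpha_0$, independent of $K$, such that $p^*\mathcal{F}\otimes\mathcal{E}\otimes\mathcal{L}^a$ has no higher cohomology for $a\geq\alpha_0K^2$.
\end{lemma}
\Dem Fix left resolutions, possibly infinite, of $\mathcal{F}$ by finite sums of powers of $\mathcal{H}$ and of $\mathcal{E}$ by finite sums of powers of $\mathcal{L}$. As $p$ is flat and $\mathcal{E}$ is locally free, the tensor product of the pull-back of the first with the second is a resolution of $p^*\mathcal{F}\otimes\mathcal{E}$. Since $\dim(Y\times Z)=N+1$, it suffices that its first $N+1$ terms, twisted by $\mathcal{L}^a$, have no higher cohomology.

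These terms are sums of line bundles $p^*\mathcal{H}^x\otimes\mathcal{L}^{a+y}$, with $(x,y)$ in a finite set independent of $K$. Each of them is an exterior product of line bundles, of degrees $\kappa(a+y+xb_s^2)$ on the factors $E$ and of degree $(a+y)d_Z$ on $Z$. As $b_s\leq(N+1)K$, all these line bundles have $H^1=0$ when $a/K^2$ is large. The K\"unneth formula finishes the proof.
\cqd

\begin{proposition}\label{surfaces}
There are constants $\nu$ and $\alpha>0$ with the following property. For arbitrarily large integers $T$ there exist a graded domain $A$ of dimension three with $\nu$ generators and a real number $v>0$ such that
$$D(a)\geq v\qquad\mbox{and}\qquad h(a)\leq\alpha v\,\frac{a^2}{T^2}\qquad\mbox{for all}\ a\geq T .$$
\end{proposition}
\Dem Let $A$ be the homogeneous coordinate ring of $W\subset\mathbb{P}$. Denote by $\mathcal{I}_S\subset\mathcal{I}$ the ideal sheaves of $S$ and $W$ in $\mathbb{P}$, and put
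$$\mathcal{J}=\mathcal{I}/\mathcal{I}_S,\qquad \mathcal{N}=\mathcal{I}_S/\mathcal{I}_S^2,$$
$$\mathcal{I}_2=\ker(d:\mathcal{I}\to\Omega_{\mathbb{P}}|_W),\qquad\mathcal{J}_2=\ker(d:\mathcal{J}\to\Omega_S|_W).$$
The sequence $0\to\mathcal{N}|_W\to\Omega_{\mathbb{P}}|_W\to\Omega_S|_W\to0$ is exact, and $\mathcal{I}_S\to\mathcal{N}|_W$ is onto. By the snake lemma, $\mathcal{I}_2$ has a filtration with quotients
\begin{equation}\label{filtration}
\mathcal{I}_S^2,\qquad\mathcal{N}\otimes\mathcal{J},\qquad\mathcal{J}_2 .
\end{equation}

Since $\pi$ is \'etale and $p$ is smooth, $\pi^*\OO_W$, $\pi^*\mathcal{J}$ and $\pi^*\mathcal{J}_2$ are the pull-backs by $p$ of the analogous sheaves for $C_0\subset Y$. In addition,
$$\pi^*\Omega_W=p^*\Omega_{C_0}\oplus(p^*\OO_{C_0}\otimes\Omega_Z)=(\Omega_C\boxtimes\OO_Z)\oplus(\OO_C\boxtimes\Omega_Z).$$
Every coherent sheaf $\mathcal{G}$ on $S$ is a direct summand of $\pi_*\pi^*\mathcal{G}$. So Lemma \ref{vanishing} provides an integer $\alpha_0$, independent of $K$, such that the twists by $\OO(a)$ of
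$$\OO_W,\quad\Omega_W,\quad\mathcal{J},\quad\mathcal{N}\otimes\mathcal{J},\quad\mathcal{J}_2$$
have no higher cohomology for $a\geq T:=\alpha_0K^2$. Enlarging $\alpha_0$, we may assume the same for the fixed sheaves $\mathcal{I}_S$ and $\mathcal{I}_S^2$. We may also assume $T\geq2\gamma$, where $\gamma+1$ is the genus of $Z$. From now on $a\geq T$.

We get $H^1(\mathcal{I}(a))=0$, and hence $h(a)=\chi(\OO_W(a))$.

Let $\mathcal{P}$ be the cokernel of the gradient map $\mathcal{I}\to\Omega_{\mathbb{P}}|_W\subset\OO_W(-1)^\nu$. By (\ref{filtration}) we have $H^1(\mathcal{I}_2(a))=0$. Thus an element of $A_{a-1}^\nu$ that vanishes in $H^0(\mathcal{P}(a))$ is the gradient of an element of $H^0(\mathcal{I}(a))$. This means that $(\Omega_A)_a$ embeds in $H^0(\mathcal{P}(a))$. The Euler sequence gives $0\to\Omega_W\to\mathcal{P}\to\OO_W\to0$, so
$$\omega(a)\leq h(a)+\chi(\Omega_W(a)).$$

Put $x=ad+\chi(\OO_C)$ and $y=ad_Z-\gamma$, so that $x\leq ad$ and $a/2\leq y\leq ad_Z$. Euler characteristics are multiplied by $r$ under $\pi^*$. By the K\"unneth formula and Lemma \ref{curve},
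$$r\,h(a)=xy,\qquad r\,h(a+1)=(x+d)(y+d_Z),$$
$$r\,\omega(a)\leq xy+(ad-4\theta b^2)\,y+x\,(ad_Z+\gamma).$$
The two equalities give $r\big((a+1)h(a+1)-a\,h(a)\big)\geq xy+ady+axd_Z$. Subtracting, we obtain
$$r\,D(a)\geq4\theta b^2y-\gamma x\geq(2b^2-\gamma d)\,a .$$

By (\ref{degree}), $\gamma d\leq b^2$ for large $K$. Then $D(a)\geq v:=b^2T/r$. Using (\ref{degree}) again,
$$h(a)\leq\frac{a^2d\,d_Z}{r}\leq\kappa Nd_Z\,\frac{a^2b^2}{K^2}=(r\kappa Nd_Z\alpha_0)\,v\,\frac{a^2}{T^2},$$
and we take $\alpha=r\kappa Nd_Z\alpha_0$.
\cqd

\section{Tensor powers and Wilf's inequality}

Proposition \ref{surfaces} makes $D(a)$ positive, but to make $\Theta_n(a)$ positive we need $D(a)$ to exceed $h(a+1)$. The additivity of $\Psi$ allows us to close this gap.

\begin{proposition}\label{psi}
There are constants $\nu$ and $\eta>0$ such that, for values of $\xi<1$ arbitrarily close to $1$, some graded domain $A$ of dimension three with $\nu$ generators satisfies $\Psi_A(\xi)\geq\eta$.
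\end{proposition}
\Dem Take $A$, $T$ and $v$ as in Proposition \ref{surfaces}, and put $\epsilon=1/(\nu\alpha+2)$ and $\xi=1-\epsilon/T$. For $a<T$ we have $h(a)\leq h(T)\leq\alpha v$ and $D(a)\geq-\omega(a)\geq-\nu\alpha v$. Since $\xi^T\geq1-\epsilon$,
$$\sum_{a\geq0}D(a)\xi^a\geq-\nu\alpha vT+v\,\frac{\xi^T}{1-\xi}\geq vT\left(\frac{1-\epsilon}{\epsilon}-\nu\alpha\right)=vT .$$
On the other hand,
$$H_A(\xi)\leq\alpha v\sum_{a\geq0}\left(1+\frac{a^2}{T^2}\right)\xi^a\leq\alpha v\left(\frac T\epsilon+\frac{2T}{\epsilon^3}\right)\leq\frac{3\alpha vT}{\epsilon^3}.$$
So we can take $\eta=\epsilon^3/(3\alpha)$, and $\xi$ tends to $1$ as $T$ grows.
\cqd

We are ready to prove the main result.

\begin{theorem}\label{main}
There is an integer $n_0$ with the following property. For every $n\geq n_0$ and every integer $M\geq 1$ there is a branch of embedding dimension $n$ whose value semigroup satisfies
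$$c\geq n\,\ell+M .$$
In particular, infinitely many numerical semigroups are value semigroups of branches of embedding dimension $n$ that violate (\ref{wilf}).
\end{theorem}
\Dem With $\nu$ and $\eta$ as in Proposition \ref{psi}, fix an integer $k\geq4/\eta$ and put $n_0=5(k\nu)^2$. Let $n\geq n_0$. Taking $k$-th tensor powers and applying Lemma \ref{series}, we find values of $\xi$ arbitrarily close to $1$ and, for each of them, a graded domain $A$ of dimension $3k$ with $k\nu$ generators such that $\Psi_A(\xi)\geq4$.

If $\xi\geq1/2$ and $n(1-\xi)\leq1$, then (\ref{theta}) gives
$$\sum_{a\geq0}\Theta_n(a)\xi^a\geq H_A(\xi).$$
As $\Theta_n(a)\leq a\,h(a+1)\leq an^{a+1}$, the sum of the terms with $a<2M$ is bounded above independently of $\xi$ and $A$. Moreover, $H_A(\xi)\geq1/(1-\xi)$. So, for $\xi$ close enough to $1$,
$$\sum_{a\geq2M}\Theta_n(a)\xi^a\geq\frac12H_A(\xi)\geq\frac12\sum_{a\geq2M}h(a)\xi^a .$$
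Hence $\Theta_n(a)\geq h(a)/2$ for some $a\geq2M$. Since $A$ contains two algebraically independent linear forms, $h(a)\geq a+1$, and therefore $\Theta_n(a)\geq M$. Proposition \ref{branch} gives the required branch.
\cqd

\begin{remark}
The conditions verified in Proposition \ref{branch} involve only the terms of $\varphi$ of order less than $c'+e$, so the parameterization may be taken polynomial. The completion $R\subset\CC[[t]]$ of its local ring is a complete local domain whose normalization $\overline R$ has the same residue field. If $\mathfrak c$ is its conductor ideal, then
$${\rm length}(\overline R/\mathfrak c)>{\rm edim}(R)\cdot{\rm length}(R/\mathfrak c).$$
Thus the ring form of Wilf's inequality considered in \cite{MS} and \cite{DM} fails for analytically irreducible, residually rational domains.
\end{remark}

\section{Particular cases and a weaker bound}

We finish with two elementary observations on the ratio $c/\ell$.

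\subsection{Branches with equality}

Let $n\geq2$, $a\geq1$ and $e=\dim P_a=\binom{n+a-1}{a}$. Apply Lemma \ref{arc} to the spaces $P_0,\ldots,P_a$ of forms on $\CC^n$, and put $\varphi=t^e\sigma(t)$. For $i\leq a$, the nonzero forms of degree $i$ take the values
$$ie,\ ie+1,\ \ldots,\ ie+\dim P_i-1 .$$
The case $i=1$ shows that the embedding dimension is $n$. The case $i=a$ and Lemma \ref{ideal} give $\varphi^*(\mathcal{M}^a)=t^{ae}\CC\{t\}$.

The values listed for $i<a$ are $\dim\CC\{X\}/\mathcal{M}^a$ in number, so there are no other values below $ae$. In particular, $ae-1$ is not a value. Hence $c=ae$ and $\ell=\binom{n+a-1}{n}$, that is, $c=n\ell$.

\subsection{An inequality for all branches}

The ratio $c/\ell$ is still bounded in each embedding dimension. Given a branch in $\CC^n$, let $\mathfrak a\subset\CC\{X\}$ be the inverse image of its conductor ideal. Let $\mathfrak b$ be the initial ideal of $\mathfrak a$ for a local degree ordering. Both ideals have colength $\ell$.

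The initial ideal of $\mathfrak a^2$ contains the squares of the monomials of $\mathfrak b$, and these squares generate an ideal of colength $2^n\ell$. As $\varphi^*(\mathfrak a^2)=t^{2c}\CC\{t\}$ has colength $\ell+c$ in $\OO$, we get
$$c\leq(2^n-1)\,\ell .$$
By Theorem \ref{main}, for $n\geq n_0$ the supremum of $c/\ell$ over the branches of embedding dimension $n$ lies in the interval $(n,2^n-1]$. We do not know its order of growth.

\end{document}
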